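\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,algorithm,algpseudocode,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{asm}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\BO}{\mathcal O}
\newcommand{\ones}{\mathbf 1}
\newcommand{\bfr}{\mathbf r}
\newcommand{\eps}{\epsilon}
\newcommand{\rms}[1]{\left\|#1\right\|_{\mathrm{rms}}}
\newcommand{\AVG}{\mathtt{AVG}}
\newcommand{\MIX}{\mathtt{MIX}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{TREEMIX: The Optimal Rate for Sloppy Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ agents that seek a stationary point of the average of their smooth non-convex cost functions. In each round, an agent transmits one vector of norm at most one. It hears only a weighted average of its neighbors' transmissions, with unknown time-varying weights and zero-mean noise of variance $\gamma$. The DIMIX algorithm of Reisizadeh, Touri, and Mohajer converges under such noise at a rate close to $T^{-1/3}$. We determine the optimal rate. With smoothness $L$, initial gap $\Delta$, mixing time $\tau$, and gradient variance $\sigma^2$, the dimension-free minimax number of rounds for reaching $\E\|\nabla f\|^2\le\eps^2$ is
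\[
\frac{L\Delta}{\eps^2}\left[\tau+\frac{\sigma^2}{n\eps^2}+\Big(\frac{\gamma\tau^2\sigma^4}{\eps^4}\Big)^{1/3}+\gamma\tau^2\min\Big\{n,\frac{L\Delta}{\eps^2}\Big\}\right],
\]
up to a factor that is polylogarithmic in $n$ and independent of all other parameters. In particular, with exact local gradients the optimal rate is $\Theta(1/T)$, as it is with perfect communication, and the noise costs a factor $1+n\gamma\tau$. The upper bound needs only two moments of the noise, and no bound on the iterates or on the heterogeneity of the agents. The lower bound holds for all randomized algorithms and all ways of encoding messages.
\end{abstract}

\section{Introduction}
Agents in a distributed learning system rarely hear each other exactly. Their messages are compressed, added up by a wireless medium, and corrupted by noise, and the links change as the agents move. Reisizadeh, Touri, and Mohajer~\cite{dimix} capture these effects in a single model of \emph{sloppy agents}: each agent observes a time-varying weighted average of what its neighbors send, plus an error of zero conditional mean and bounded conditional variance. For smooth non-convex costs and exact local gradients, their algorithm DIMIX drives the squared gradient norm to zero at the rate $\BO(T^{-1/3+\delta})$ for every $\delta>0$. With perfect communication the rate is $1/T$. This paper determines how much of that loss is unavoidable.

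\medskip\noindent\textbf{Related Works.}
Damping the incoming information is a classical defense against noise, both in consensus~\cite{kar} and in convex optimization~\cite{srivastava}. For non-convex costs it gives the exponent $1/3$ on fixed~\cite{quantimed} and time-varying~\cite{dimix} networks. Other noise-tolerant methods include~\cite{saha,michelusi} for convex costs, the two time-scale primal-dual method of~\cite{ticopd} for non-convex costs, and the recent method of~\cite{wang} for directed graphs, whose rate exponent also approaches $1/3$. If the only distortion is compression and the network is fixed, the rate $\BO(1/T)$ is attainable~\cite{beer}. That method keeps exact copies of the neighbors' compressed states, which channel noise and unknown links rule out. We are not aware of an earlier $\BO(1/T)$ guarantee in the model of~\cite{dimix}.

Without communication noise, the optimal complexity is known up to logarithms for fixed~\cite{lu} and time-varying~\cite{huangyuan} networks. For time-varying networks it consists of the first two terms of the formula in the abstract. With noise, nearly matching bounds are known for convex problems with a server and a Gaussian channel~\cite{jha1,jha2}. Interactive coding~\cite{rs} shows that noise need not change the exponent on a known, fixed network of independent binary channels. It does not address superposed signals with unknown weights, nor the optimal cost of an optimization task.

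Our proofs use several known ideas. Decoding a sum of lattice points is the principle of compute-and-forward~\cite{nazer}, used for server-based learning in~\cite{jha2,azimi}. Maintaining a running sum through dyadic blocks is the tree aggregation of~\cite{dwork,chan}. It has been applied to gradient differences in private optimization~\cite{tran,arora}, and normalized steps driven by gradient differences appear in~\cite{spider}. The lower bound builds on chain functions with hidden directions~\cite{carmon}, their probabilistic version~\cite{arjevani}, the splitting of a chain between machines~\cite{as}, and the stalling of a chain by random sparsification~\cite{hcyy}.

\medskip\noindent\textbf{Our Contributions.}
We give an algorithm, \texttt{TREEMIX}, and a lower bound that match in all parameters up to a power of $\ln n$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). They have two main consequences. First, with exact local gradients, persistent noise does not change the rate $1/T$. It changes the constant from $\tau L\Delta$ to $(\tau+n\gamma\tau^2)L\Delta$. Second, with stochastic gradients, the leading term $\sigma\sqrt{L\Delta/(nT)}$ is unaffected by the noise. The two sources of randomness interact through a term of order $T^{-3/5}$, which no algorithm can avoid.

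The factor $n\gamma\tau^2$ arises as follows. Damped mixing computes an average to relative accuracy $\delta$ in about $\gamma\tau^2/\delta^2$ rounds. At $\delta\approx1/n$ this is accurate enough to decode a sum of lattice points exactly, and further accuracy is then almost free. \texttt{TREEMIX} recomputes the change of the iterate and of the gradient over each dyadic block of $2^\ell$ steps, to relative accuracy about $2^{-\ell}$, so that errors do not accumulate. The cost per step of these blocks is about $\gamma\tau^2\,2^{-\ell}\min\{4^\ell,n^2\}$. This is summable over $\ell$, and the sum has order $n\gamma\tau^2$.

\medskip\noindent\textbf{Paper Organization.}
Section~\ref{sec:setup} contains the model, the algorithm, and the results. Section~\ref{sec:aux} states three auxiliary lemmas, which are proved in Appendix~\ref{app}. Sections~\ref{sec:upper}--\ref{sec:lower} prove the results, and Section~\ref{sec:concl} lists what remains open.

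\medskip\noindent\textbf{Notation and Basic Terminology.}
Let $[n]=\{1,\dots,n\}$ with $n\ge2$. We fix a vector $\bfr$ of positive weights with $\sum_ir_i=1$, and put
\[
N=\frac1{\min_ir_i},\qquad n_\bfr=\frac1{\sum_ir_i^2},\qquad \lambda=\ln(2N).
\]
Then $1\le n_\bfr\le n\le N$, and $n_\bfr=n=N$ for uniform weights. For vectors $z_1,\dots,z_n$ we write $\bar z=\sum_ir_iz_i$. A matrix $U$ with rows $U_i$ has norm $\|U\|_\bfr=(\sum_ir_i\|U_i\|^2)^{1/2}$. A random vector $X$ has norm $\rms{X}=(\E\|X\|^2)^{1/2}$. The projection onto the closed Euclidean unit ball is $\Pi$. The letters $c,C$ denote positive absolute constants, and $\lesssim,\gtrsim$ hide such constants.

\section{Problem Setup and Main Result}\label{sec:setup}
\subsection{Problem Setup}
Agent $i$ has a cost function $f_i:\R^d\to\R$, and the agents seek a point at which $f=\sum_ir_if_i$ has a small gradient. In round $t=1,2,\dots$, agent $i$ queries a gradient oracle for $f_i$ at one point. It then transmits a vector $m_i(t)\in\R^d$ with $\|m_i(t)\|\le1$, and receives
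\begin{equation}\label{eq:channel}
\hat m_i(t)=\sum_{j=1}^nW_{ij}(t)\,m_j(t)+e_i(t).
\end{equation}
The \emph{view} of an agent consists of its random coins, its oracle answers, and the vectors it has received. An \emph{algorithm} is any measurable rule that maps views to queries, messages, and outputs. Agents know their index, the round number, $\bfr$, and the constants $\gamma,\tau,L,\Delta,\sigma$ of Section~\ref{sec:asm}. They know nothing else about $W(t)$, not even who their neighbors are. We abbreviate
\[
\Gamma=\gamma\tau^2 .
\]

Equation~\eqref{eq:channel} is the information model of~\cite{dimix}. DIMIX always transmits its current iterate, whereas we let the algorithm choose what to transmit. This makes a bound on the messages necessary, since otherwise amplification would make the noise negligible. A bound $\|m_i(t)\|^2\le P$ reduces to ours on replacing $\gamma$ by $\gamma/P$.

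The algorithm has two layers. The lower layer, Algorithm~\ref{alg:avg}, estimates the average $\bar z$ of inputs $z_i$ from the unit ball. Its routine $\MIX$ is the damped mixing of~\cite{dimix} with a projection added. Its routine $\AVG$ uses a fixed lattice $\Lambda\subset\R^d$ whose points are at least $1/(4N)$ apart and which comes within $1/(2N)$ of every point of $\R^d$. Such a lattice exists by Lemma~\ref{lm:lattice}. Ties are broken by any fixed rule.

\begin{algorithm}[ht]
\caption{Averaging at agent $i$, with input $\|z_i\|\le1$ and accuracy $\delta\in(0,1]$}\label{alg:avg}
\begin{algorithmic}[1]
\Statex $\MIX_i(z_i;\delta)$:
\State Set $\mu=\ln(4\sqrt N/\delta)$, $R=\lceil2\tau\mu+4\Gamma\mu^2/\delta^2\rceil$, $\beta=\tau\mu/R$, and $w_i=z_i$.
\State For $R$ rounds, transmit $w_i$ and set $w_i\gets\Pi\big((1-\beta)w_i+\beta\hat m_i(t)\big)$. Return $w_i$.
\Statex
\Statex $\AVG_i(z_i;\delta)$:
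\State If $\delta\ge1/N$, return $\MIX_i(z_i;\delta)$. Otherwise set $\nu=\lceil\log_2(2/\delta)\rceil$ and $z_i^0=z_i$.
\For{$s=0,\dots,\nu-1$}
\State Let $q_i^s$ be the point of $\Lambda$ nearest to $r_iz_i^s$, and set $z_i^{s+1}=2(z_i^s-q_i^s/r_i)$.
\State Repeat $3\nu$ times: round $2\,\MIX_i\big(q_i^s/(2r_i);1/(64N)\big)$ to the nearest point of $\Lambda$.
\State Let $\hat Q_i^s$ be the most frequent of these $3\nu$ points.
\EndFor
\State Return $\Pi\big(\sum_{s<\nu}2^{-s}\hat Q_i^s\big)$.
\end{algorithmic}
\end{algorithm}

The upper layer, Algorithm~\ref{alg:main}, imitates normalized gradient descent. Given a target $\eps$, let
\begin{equation}\label{eq:hK}
h=\frac{\eps}{50L},\qquad K=2^J\ \text{ the least power of two with }\ K\ge\frac{2\Delta}{Lh^2}.
\end{equation}
The \emph{level} $\ell(k)$ of a step $k\in\{1,\dots,K-1\}$ is the largest $\ell$ such that $2^\ell$ divides $k$, and $\ell(0)=J$. The \emph{parent} of $k$ is $p(k)=k-2^{\ell(k)}$. Let $a$ be the point of $[1/n_\bfr,1]$ nearest to $(\Gamma\eps^2/\sigma^2)^{1/3}$, with $a=1$ if $\sigma=0$. Level $\ell$ has a tolerance, a batch size, a clipping radius, and a relative accuracy:
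\begin{equation}\label{eq:par}
\eta_\ell=\frac{Lh}{(\ell+1)^2},\qquad b_\ell=1+\Big\lfloor\frac{a\sigma^2}{\eta_\ell^2}\Big\rfloor,\qquad \rho_\ell=2^\ell Lh+\frac{2\eta_\ell}{a},\qquad \delta_\ell=\frac{\eta_\ell}{\rho_\ell}.
\end{equation}

\begin{algorithm}[ht]
\caption{\texttt{TREEMIX} at agent $i$}\label{alg:main}
\begin{algorithmic}[1]
\State Set $x_i^0=0$ and $g_i^{-K}=v_i^{-K}=0$.
\For{$k=0,\dots,K-1$, with $\ell=\ell(k)$ and $p=p(k)$,}
\State If $k\ge1$, set $x_i^k=x_i^p-2^\ell h\,\AVG_i\big(2^{-\ell}\sum_{s=p}^{k-1}u_i^s;\ \delta_\ell\big)$.
\State Spend $b_\ell$ rounds querying the oracle at $x_i^k$. Let $g_i^k$ be the mean of the answers.
\State Set $v_i^k=v_i^p+\rho_\ell\,\AVG_i\big(\Pi((g_i^k-g_i^p)/\rho_\ell);\ \delta_\ell\big)$.
\State Set $u_i^k=v_i^k/\|v_i^k\|$, with $u_i^k=0$ if $v_i^k=0$.
\EndFor
\State Draw $k_1,k_2$ independently and uniformly from $\{0,\dots,K-1\}$.
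\State Output $\hat x_i=x_i^{\hat k}$, where $\hat k\in\{k_1,k_2\}$ minimizes $\|v_i^{\hat k}\|$.
\end{algorithmic}
\end{algorithm}

\subsection{Assumptions}\label{sec:asm}
\begin{asm}[\textbf{Noise Assumption}]\label{asm:noise}
Let $\F_t$ contain the whole history up to and including the transmissions of round $t$. Then $\E[e_i(t)\mid\F_t]=0$ and $\E[\|e_i(t)\|^2\mid\F_t]\le\gamma$ for all $i$ and $t$.
\end{asm}
This is Assumption~1 of~\cite{dimix}. The noise may be heavy-tailed, correlated across agents, and dependent on the messages and on the past.

\begin{asm}[\textbf{Mixing Assumption}]\label{asm:W}
The matrices $W(t)$ are deterministic and non-negative, with $W(t)\ones=\ones$ and $\bfr^TW(t)=\bfr^T$. There is $\tau\ge1$ such that, for every $\beta\in(0,1/2]$, the matrices $A(t)=(1-\beta)I+\beta W(t)$ satisfy
\[
\big\|\big(A(t+R)\cdots A(t+1)-\ones\bfr^T\big)U\big\|_\bfr\le2e^{-\beta R/\tau}\|U\|_\bfr\qquad\text{for all }t\ge0,\ R\ge1,\ U.
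\]
\end{asm}
Example~\ref{ex:net} below shows that this follows from the connectivity assumption of~\cite{dimix}, and also from the usual spectral gap assumption.

\begin{asm}[\textbf{Cost Function Assumption}]\label{asm:f}
\leavevmode
\begin{enumerate}[(a)]
\item Each $\nabla f_i$ is $L$-Lipschitz, $f(0)-\inf f\le\Delta$, and $\|\nabla f_i(0)\|^2\le2L\Delta$.
\item A query of agent $i$ at $x$ in round $t$ returns $G_i(x,\omega_i(t))$, which has mean $\nabla f_i(x)$ and satisfies $\E\|G_i(x,\omega_i(t))-\nabla f_i(x)\|^2\le\sigma^2$. The seeds $\omega_i(t)$ are independent of each other and of everything that precedes them.
\end{enumerate}
\end{asm}
For smooth costs with $f$ bounded below, part (a) holds for some $\Delta$. For non-negative costs one can take $\Delta=\max_if_i(0)$. The setting of~\cite{dimix}, conditioned on the data set, is the case $\sigma=0$.

\subsection{Main Result}
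Define
\begin{equation}\label{eq:Tstar}
T^\star(\eps)=\frac{L\Delta}{\eps^2}\left[\tau+\frac{\sigma^2}{n_\bfr\eps^2}+\Big(\frac{\Gamma\sigma^4}{\eps^4}\Big)^{1/3}+\Gamma\min\Big\{N,\frac{L\Delta}{\eps^2}\Big\}\right].
\end{equation}

\begin{theorem}\label{thm:upper}
Let Assumptions~\ref{asm:noise}--\ref{asm:f} hold and let $0<\eps^2\le L\Delta$. In every dimension $d$, \texttt{TREEMIX} stops after at most $C\lambda^8\,T^\star(\eps)$ rounds, and
\[
\E\|\nabla f(\hat x_i)\|^2\le\eps^2\qquad\text{for every }i\in[n].
\]
The factor $\lambda^8=\ln^8(2N)$ is not needed on the second term of~\eqref{eq:Tstar}.
\end{theorem}

Like DIMIX, the method can be run without a termination time, and the agents reach consensus.

\begin{proposition}\label{prop}
Let Assumptions~\ref{asm:noise}--\ref{asm:f} hold. A restarted version of \texttt{TREEMIX} maintains estimates $\hat x_i(T)$ such that, for every $T\ge1$ and $i\in[n]$,
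\[
\E\|\nabla f(\hat x_i(T))\|^2\le\mathcal R(T):=C\left[\sigma\sqrt{\frac{L\Delta}{n_\bfr T}}+\Big(\frac{\lambda^8\Gamma^{1/3}\sigma^{4/3}L\Delta}{T}\Big)^{3/5}+\frac{\lambda^8(\tau+N\Gamma)L\Delta}{T}\right].
\]
Once $\mathcal R(T)\le L\Delta/N$, we also have $\E\|\hat x_i(T)-\hat x_j(T)\|^2\le\mathcal R(T)/L^2$ for all $i,j$. In particular, both quantities are $\BO(1/T)$ when $\sigma=0$.
\end{proposition}

\begin{theorem}\label{thm:lower}
Let the weights be uniform. Let $n\ge2$, $\tau\ge1$, $\gamma\ge0$, $\sigma\ge0$, $0<\eps^2\le cL\Delta$, and $d\ge C\frac{L\Delta}{\eps^2}\ln(nT^\star(\eps))$. Consider any algorithm, possibly with shared random coins, that runs for $T\le cT^\star(\eps)$ rounds, and any agent $i$. There is an instance satisfying Assumptions~\ref{asm:noise}--\ref{asm:f} on which the output of this agent has $\E\|\nabla f(\hat x_i)\|^2>\eps^2$.
\end{theorem}

\begin{remark}
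Take uniform weights and ignore powers of $\ln n$. For $\sigma=0$ and $\eps^2\le L\Delta/n$, the minimax complexity is $(1+n\gamma\tau)\,\tau L\Delta/\eps^2$. Hence the noise is harmless exactly when $\gamma\lesssim1/(n\tau)$. For $\sigma>0$, the centralized complexity $L\Delta\sigma^2/(n\eps^4)$ is attainable exactly when $\sigma^2/\eps^2\gtrsim n\tau+n^3\gamma\tau^2$.
\end{remark}

\begin{remark}\label{rem:poly}
We count rounds, not local computation, and rounding to $\Lambda$ may take time exponential in $d$. Appendix~\ref{app} also gives a polynomial-time version of $\AVG$. With it, Theorem~\ref{thm:upper} holds with a fixed power of $\ln(2Nd)$ in place of $\lambda^8$.
\end{remark}

\subsection{Examples of Noise and Networks}
\begin{example}\textbf{(Compression and Noisy Links).}
Suppose that each message passes through an unbiased compressor $\mathcal C$ with $\E\|\mathcal C(m)-m\|^2\le\gamma_1\|m\|^2$. Keeping $k$ random coordinates and rescaling, for instance, gives $\gamma_1=d/k-1$. Suppose also that each link adds conditionally centered noise with second moment at most $\gamma_2$. By convexity, Assumption~\ref{asm:noise} holds with $\gamma=\gamma_1+\gamma_2$. The compression examples of~\cite{dimix} require bounded iterates. Here the messages are bounded by design, so no such hypothesis is needed.
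\end{example}

\begin{example}\label{ex:net}\textbf{(Mixing Times).}
If $\|(W(t)-\ones\bfr^T)U\|_\bfr\le(1-1/\tau)\|U\|_\bfr$ for all $t$ and $U$, then $A(t)$ contracts the subspace $\{\bfr^TU=0\}$ by $1-\beta/\tau$, and Assumption~\ref{asm:W} holds. Suppose instead, as in~\cite{dimix}, that the nonzero weights are at least $w_{\min}$ and that the union of any $B$ consecutive graphs is strongly connected. Lemma~5 of~\cite{dimix} bounds the square of the left side in Assumption~\ref{asm:W} by $(1-B\lambda_0\beta)^{-1}(1-\lambda_0\beta)^R\|U\|_\bfr^2$, where $\lambda_0=w_{\min}/(2Bn^2N)$. So the assumption holds with $\tau=2/\lambda_0$.
\end{example}

\section{Auxiliary Lemmas}\label{sec:aux}
The first lemma is a weak form of a theorem of Rogers~\cite{rogers}. Scaling its lattice by $1/(4N)$ gives $\Lambda$.

\begin{lemma}\label{lm:lattice}
For every $d$ there is a lattice in $\R^d$ with minimum distance at least $1$ and covering radius at most $2$.
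\end{lemma}

The next lemma is the only place where the upper bound uses Assumptions~\ref{asm:noise} and~\ref{asm:W}.

\begin{lemma}\label{lm:avg}
Suppose that the agents call $\AVG$ at a fixed round, with accuracy $\delta\in(0,1]$ and with inputs $\|z_i\|\le1$ that may depend on the past. Then every output lies in the unit ball, and $\rms{\AVG_i(z_i;\delta)-\bar z}\le\delta$ for every $i$. The call takes a deterministic number of rounds
\[
R_{\rm avg}(\delta)\lesssim\lambda^2\ln^2(2/\delta)\,\big(\tau+\Gamma\min\{1/\delta,N\}^2\big).
\]
\end{lemma}

The last lemma describes the hard function. Fix a smooth non-increasing $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. Let $\theta_1,\dots,\theta_M\in\R^D$ be unit vectors. For $x=(x^{(1)},\dots,x^{(M)})\in(\R^D)^M$, put $\varphi_0(x)=0$ and $\varphi_k(x)=\|x^{(k)}-\theta_k\|$. Define the \emph{links} $H_1,\dots,H_M$ and a confining term $\Phi$ by
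\[
H_k(x)=-\frac{\psi(\varphi_{k-1}(x))}{1+\varphi_k(x)^2},\qquad \Phi(x)=\frac12\sum_{k=1}^M\big(\|x^{(k)}\|-1\big)_+^2 .
\]
Let $F_{\rm e}=\sum_{k\text{ even}}H_k$, $F_{\rm o}=\Phi+\sum_{k\text{ odd}}H_k$, and $F=F_{\rm e}+F_{\rm o}$.

\begin{lemma}\label{lm:chain}
There is an absolute constant $L_0\ge1$ such that the following hold.
\begin{enumerate}[(a)]
\item $\|\nabla H_k\|\le L_0$ everywhere, and $\nabla F_{\rm e}$ and $\nabla F_{\rm o}$ are $L_0$-Lipschitz.
\item $F(0)-\inf F\le M$, $\nabla F_{\rm e}(0)=0$, and $\|\nabla F_{\rm o}(0)\|=1/2$.
\item If $\varphi_M(x)>1/4$, then $\|\nabla F(x)\|\ge1/20$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
We compare the agents with the \emph{virtual iterates}
\[
y^0=0,\qquad y^{k+1}=y^k-h\bar u^k .
\]
For $k\ge1$, the parent $p(k)$ is obtained by deleting the lowest binary one of $k$. Hence the levels along the path $k,p(k),p(p(k)),\dots,0$ are strictly increasing. The tolerances along any such path therefore add up to at most
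\begin{equation}\label{eq:sumeta}
\sum_{\ell\ge0}\eta_\ell\le2Lh .
\end{equation}
All inputs to $\AVG$ in Algorithm~\ref{alg:main} lie in the unit ball, so Lemma~\ref{lm:avg} applies to every call. Below, $\ell=\ell(k)$ and $p=p(k)$.

\subsection{State Deviations from the Virtual Iterates}
Let $k\ge1$. The inputs of the call that defines $x_i^k$ have average $(y^p-y^k)/(2^\ell h)$. By Lemma~\ref{lm:avg} and $\rho_\ell\ge2^\ell Lh$,
\[
\rms{(x_i^k-y^k)-(x_i^p-y^p)}\le2^\ell h\delta_\ell\le\eta_\ell/L .
\]
Summing along the path from $k$ to $0$ and using~\eqref{eq:sumeta}, we get
\begin{equation}\label{eq:x}
\rms{x_i^k-y^k}\le2h .
\end{equation}
Since $\AVG$ returns points of the unit ball, we also have, on every sample path,
\begin{equation}\label{eq:sure}
\|x_i^k-x_i^p\|\le2^\ell h .
\end{equation}

\subsection{Bounding the Error of the Gradient Estimates}
Let $\xi_i^k=g_i^k-\nabla f_i(x_i^k)$ for $k\ge0$, and $\xi_i^{-K}=0$. Given the history before the batch of step $k$, the vectors $\xi_1^k,\dots,\xi_n^k$ are independent and centered, with second moments at most $\sigma^2/b_\ell\le\eta_\ell^2/a$. Since $\sum_ir_i^2\le a$,
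\begin{equation}\label{eq:xi}
\rms{\bar\xi^k}\le\eta_\ell\le Lh .
\end{equation}

Next we bound the effect of clipping. We have
\[
\|g_i^k-g_i^p\|\le2^\ell Lh+\|\xi_i^k\|+\|\xi_i^p\| .
\]
For $k\ge1$ this follows from~\eqref{eq:sure} and smoothness. For $k=0$ it follows from $\|\nabla f_i(0)\|\le\sqrt{2L\Delta}\le KLh$. Let $c_i^k=\rho_\ell\Pi((g_i^k-g_i^p)/\rho_\ell)-(g_i^k-g_i^p)$ be the clipping error. Then
\[
\|c_i^k\|=\big(\|g_i^k-g_i^p\|-\rho_\ell\big)_+\le\zeta_i+\zeta_i',\qquad
\zeta_i=\Big(\|\xi_i^k\|-\frac{\eta_\ell}a\Big)_+,\quad \zeta_i'=\Big(\|\xi_i^p\|-\frac{\eta_\ell}a\Big)_+ .
\]
Condition again on the history before the batch of step $k$. The $\zeta_i$ are independent. Their means are at most $\eta_\ell/4$, because $(s-b)_+\le s^2/(4b)$ for $b>0$. Their variances are at most $\eta_\ell^2/a$. Therefore
\[
\E\Big(\sum_ir_i\zeta_i\Big)^2\le\frac{\eta_\ell^2}{16}+\frac{\eta_\ell^2}{a}\sum_ir_i^2\le\Big(\frac54\eta_\ell\Big)^2 .
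\]
The same bound holds for the $\zeta_i'$. They vanish if $k=0$, and otherwise we condition before the batch of step $p$ and use $\eta_{\ell(p)}\le\eta_\ell$. Hence $\rms{\bar c^k}\le\frac52\eta_\ell$.

The inputs of the call that defines $v_i^k$ have average $(\bar g^k-\bar g^p+\bar c^k)/\rho_\ell$. By Lemma~\ref{lm:avg},
\[
\rms{(v_i^k-\bar g^k)-(v_i^p-\bar g^p)}\le\rho_\ell\delta_\ell+\tfrac52\eta_\ell=\tfrac72\eta_\ell .
\]
We sum this over the steps $k,p(k),\dots,0$ and use $v_i^{-K}=\bar g^{-K}=0$ to obtain $\rms{v_i^k-\bar g^k}\le7Lh$. Moreover,
\[
\bar g^k-\nabla f(y^k)=\bar\xi^k+\sum_ir_i\big(\nabla f_i(x_i^k)-\nabla f_i(y^k)\big),
\]
which has norm at most $3Lh$ by~\eqref{eq:x} and~\eqref{eq:xi}. Using~\eqref{eq:x} once more for the second bound, we arrive at
\begin{equation}\label{eq:v}
\rms{v_i^k-\nabla f(y^k)}\le10Lh,\qquad \rms{v_i^k-\nabla f(x_i^k)}\le12Lh .
\end{equation}

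\subsection{Descent along the Virtual Iterates}
For every vector $g$ we have $\langle g,u_i^k\rangle\ge\|v_i^k\|-\|v_i^k-g\|\ge\|g\|-2\|v_i^k-g\|$. Since $f$ is $L$-smooth and $\|\bar u^k\|\le1$, it follows that
\[
f(y^{k+1})\le f(y^k)-h\|\nabla f(y^k)\|+2h\sum_ir_i\|v_i^k-\nabla f(y^k)\|+\frac{Lh^2}2 .
\]
We sum over $k<K$ and use $\Delta/(Kh)\le Lh/2$. On every sample path,
\[
\frac1K\sum_{k<K}\|\nabla f(y^k)\|\le Lh+\frac2K\sum_{k<K}\sum_ir_i\|v_i^k-\nabla f(y^k)\| .
\]
By~\eqref{eq:v}, the right side has root mean square at most $21Lh$. Hence $Z_i=\frac1K\sum_{k<K}\|v_i^k\|$ satisfies $\rms{Z_i}\le31Lh$.

The indices $k_1,k_2$ are independent of the run, and $\|v_i^{\hat k}\|^2\le\|v_i^{k_1}\|\,\|v_i^{k_2}\|$. So $\E\|v_i^{\hat k}\|^2\le\E Z_i^2$. The squared error $\|v_i^{\hat k}-\nabla f(x_i^{\hat k})\|^2$ is at most the sum of the squared errors at $k_1$ and $k_2$, so its mean is at most $2(12Lh)^2$. Therefore
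\begin{equation}\label{eq:out}
\rms{\nabla f(\hat x_i)}\le(31+12\sqrt2)Lh\le48Lh\le\eps .
\end{equation}

\subsection{Bound on the Number of Rounds}
Put $V=\sigma^2/\eps^2$. At most $K2^{-\ell}$ steps have level $\ell$, so the number of rounds satisfies
\[
T\le K\sum_{\ell=0}^J2^{-\ell}\big(b_\ell+2R_{\rm avg}(\delta_\ell)\big).
\]
By~\eqref{eq:par}, $b_\ell\lesssim1+(\ell+1)^4aV$ and $1/\delta_\ell=2^\ell(\ell+1)^2+2/a$. Since $1/a\le N$, we have $\ln(2/\delta_\ell)\lesssim\ell+\lambda$. Lemma~\ref{lm:avg} now gives
\[
R_{\rm avg}(\delta_\ell)\lesssim\lambda^2(\ell+\lambda)^6\Big(\tau+\frac{\Gamma}{a^2}+\Gamma\min\{2^\ell,N\}^2\Big).
\]
Consider $\sum_{\ell\le J}2^{-\ell}(\ell+\lambda)^6\min\{2^\ell,N\}^2$. The levels with $2^\ell\le N$ have $\ell\lesssim\lambda$ and contribute $\BO(\lambda^6\min\{K,N\})$. The other levels exist only if $K>N$, and they contribute at most $N^2\sum_{2^\ell>N}2^{-\ell}(\ell+\lambda)^6\lesssim\lambda^6N$. Hence
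\[
T\lesssim KaV+\lambda^8K\Big(\tau+\frac\Gamma{a^2}+\Gamma\min\{K,N\}\Big).
\]
The choice of $a$ gives $aV\le V/n_\bfr+(\Gamma V^2)^{1/3}$ and $\Gamma/a^2\le\Gamma+(\Gamma V^2)^{1/3}$. Since $K\lesssim L\Delta/\eps^2$, the theorem follows.\done

\section{Proof of Proposition~\ref{prop}}
First we make the outputs of a run agree when $\eps^2\le L\Delta/N$, in which case $K\ge N$. By~\eqref{eq:sure}, $\|\hat x_1\|\le Kh$. The agents make one more call to $\AVG$, with accuracy $1/(NK)$. Agent $1$ has input $\hat x_1/(Kh)$, and the others have input $0$. Each agent multiplies the result by $Kh/r_1$ and takes this as its new output $\tilde x_i$.

By Lemma~\ref{lm:avg}, $\rms{\tilde x_i-\hat x_1}\le h$. Thus $\rms{\tilde x_i-\tilde x_j}\le\eps/L$, and~\eqref{eq:out} gives $\rms{\nabla f(\tilde x_i)}\le49Lh\le\eps$. Since $\ln^2(2NK)\lesssim\lambda^2K/N$, the extra call takes $\BO(\lambda^4K(\tau+N\Gamma))$ rounds. With or without this call, a run therefore lasts at most
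\[
\bar T(\eps)=C\frac{L\Delta}{\eps^2}\Big[\frac{\sigma^2}{n_\bfr\eps^2}+\lambda^8\Big(\frac{\Gamma\sigma^4}{\eps^4}\Big)^{1/3}+\lambda^8(\tau+N\Gamma)\Big]
\]
rounds.

Now perform runs $s=0,1,\dots$ in succession, each from the origin, with $\eps_s^2=2^{-s}L\Delta$. Add the extra call whenever $\eps_s^2\le L\Delta/N$. Let $s$ be the last run completed by round $T$, and let $\hat x_i(T)$ be its output. If there is none, let $s=-1$ and $\hat x_i(T)=0$. In both cases $\E\|\nabla f(\hat x_i(T))\|^2\le\eps_s^2$.

The bound $\bar T$ at least doubles from one run to the next, so $T\le2\bar T(\eps_{s+1})$. One of the three terms of $\bar T(\eps_{s+1})$ is then at least $T/6$. Solving for $\eps_{s+1}$ gives $\eps_s^2=2\eps_{s+1}^2\le\mathcal R(T)$. If $\mathcal R(T)\le L\Delta/N$, then run $s$ included the extra call, which proves the consensus bound.\done

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
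Put $\kappa=L\Delta/\eps^2$, $V=\sigma^2/\eps^2$, $T^\star=T^\star(\eps)$, and $c_0=1/(3600L_0)$. By the choice of $c$ we may assume that $\kappa\ge9/c_0$ and $T\le T^\star$. We construct one family of instances and obtain the four terms of~\eqref{eq:Tstar} from four choices of its parameters.

\subsection{The Cost Functions and the Oracles}
Let $\mathcal A\subset[n]$ be a set whose relative size $\alpha=|\mathcal A|/n$ satisfies $3/(c_0\kappa)\le\alpha\le1/2$. Let $M=2M'+1$ be the largest odd integer not exceeding $c_0\alpha\kappa$. Then $M'\ge1$ and $M'\ge c_0\alpha\kappa/5$. Let $D=\lceil3\ln(24n(T^\star)^2)\rceil$. The hypothesis on $d$ gives $MD\le d$, and our functions ignore the remaining coordinates. Draw $\theta_1,\dots,\theta_M$ independently and uniformly from the unit sphere of $\R^D$. With $s=60L_0\eps/(\alpha L)$, define
\[
f_i(x)=\frac{60\eps s}{\alpha}F_{\rm e}(x/s)\quad(i\in\mathcal A),\qquad f_i(x)=\frac{60\eps s}{1-\alpha}F_{\rm o}(x/s)\quad(i\notin\mathcal A).
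\]
We say that the agents in $\mathcal A$ \emph{hold} the even links and the others hold the odd links.

We have $f(x)=60\eps sF(x/s)$. By Lemma~\ref{lm:chain}, each $f_i$ is $L$-smooth, $f(0)-\inf f\le60\eps sM\le\Delta$, and $\|\nabla f_i(0)\|\le60\eps\le\sqrt{2L\Delta}$. So Assumption~\ref{asm:f}(a) holds. Moreover,
\begin{equation}\label{eq:large}
\varphi_M(x/s)>1/4\quad\Longrightarrow\quad\|\nabla f(x)\|\ge3\eps .
\end{equation}

Call link $k$ \emph{active} at $x$ if $\varphi_{k-1}(x/s)\le1/2$. Inactive links contribute nothing to the gradient. The seeds $\omega_i(t)$ are Bernoulli with mean $\pi\in(0,1]$. The oracle of agent $i$ returns $\nabla f_i(x)$, except that the contribution of the last active link held by $i$, if there is one, is multiplied by $\omega_i(t)/\pi$. This oracle is unbiased, with variance at most $(60L_0\eps/\alpha)^2(1/\pi-1)$. So Assumption~\ref{asm:f}(b) holds if $\pi=1$, and also if
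\begin{equation}\label{eq:pi}
\alpha\ge1/3\qquad\text{and}\qquad 1/\pi=1+V/(180L_0)^2 .
\end{equation}

\subsection{The Networks and the Noise}
Each round will be declared \emph{open} or \emph{closed}. Time is divided into \emph{phases} $0,1,2,\dots$, and a phase ends with its first open round. For a round $t$ in phase $\ell$, let $S(t)$ be the set of agents that hold link $\ell+1$ and have drawn the seed $1$ in this phase, in round $t$ or earlier. We use two networks.

\smallskip\noindent\textbf{Network I.} There is no noise. If $\lfloor\tau\rfloor$ divides $t$, the round is open and $W(t)=\ones\ones^T/n$. Otherwise it is closed and $W(t)=I$. Any $R$ consecutive rounds contain at least $R/\tau-1$ open ones, and $(1-\beta)^{R/\tau-1}\le2e^{-\beta R/\tau}$. So Assumption~\ref{asm:W} holds.

\smallskip\noindent\textbf{Network II.} Let $W(t)=(1-1/\tau)I+\ones\ones^T/(n\tau)$, which satisfies Assumption~\ref{asm:W} by Example~\ref{ex:net}. Fix a threshold $a\in[0,1]$. If $S(t)$ is empty, the round is closed and noiseless. If $|S(t)|>an$, it is open and noiseless. In the remaining case $a>0$. We then toss a fresh Bernoulli coin $\chi(t)$ with mean $q=a^2/(a^2+\Gamma)$, declare the round open if and only if $\chi(t)=1$, and set
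\[
e_i(t)=\Big(\frac{\chi(t)}q-1\Big)\frac1{n\tau}\sum_{j\in S(t)}m_j(t)\qquad\text{for all }i .
\]
This noise is conditionally centered, with second moment at most $(1/q-1)a^2/\tau^2=\gamma$. So Assumption~\ref{asm:noise} holds.

\smallskip
Both networks have the following two properties.
\begin{enumerate}[(P1)]
\item The phases and the sets $S(t)$ are determined by the seeds and the coins $\chi(t)$ alone.
\item In a closed round, the vector received by an agent outside $S(t)$ does not depend on the messages of the agents in $S(t)$.
\end{enumerate}

\subsection{Each Phase Reveals at Most One Direction}
Let $\mathcal E$ be the event that fewer than $M-1$ phases are completed by the end of round $T$. We claim that
\begin{equation}\label{eq:hide}
\Pr\big(\mathcal E\ \text{ and }\ \varphi_M(\hat x_i/s)\le1/4\big)\le1/12 .
\end{equation}
Fix the algorithm's coins, the seeds, and the coins $\chi(t)$. By (P1), this fixes the phases. Consider the \emph{truncated run}, in which during phase $\ell$ the oracles behave as if the links of index greater than $\ell+1$ did not exist.

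We show by induction that the following holds in phase $\ell$ of the truncated run, up to the reception in its open round. Every view is a function of $\theta_1,\dots,\theta_{\ell+1}$, and the view of an agent that has not joined $S(t)$ is a function of $\theta_1,\dots,\theta_\ell$ only.

The links of index at most $\ell$ involve only $\theta_1,\dots,\theta_\ell$, and so does the test of whether link $\ell+1$ is active. If link $\ell+1$ is active, it is the last active link, so it is multiplied by $\omega_i(t)/\pi$. Thus $\theta_{\ell+1}$ can enter an oracle answer only at an agent in $S(t)$. By (P2), it does not leave $S(t)$ in a closed round. After the open round all views are functions of $\theta_1,\dots,\theta_{\ell+1}$, as required at the start of phase $\ell+1$. This completes the induction.

The true and truncated runs coincide unless, in the truncated run, some agent in some phase $\ell$ queries a point at which a link $k\ge\ell+2$ that it holds is active. If this agent holds link $\ell+1$, then $k\ge\ell+3$ by parity, and its query depends only on $\theta_1,\dots,\theta_{\ell+1}$. If it does not, its query depends only on $\theta_1,\dots,\theta_\ell$. In both cases the query is independent of $\theta_{k-1}$. Similarly, on $\mathcal E$ the output of the truncated run is independent of $\theta_M$.

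For a fixed $z$ and a uniform unit vector $\theta\in\R^D$, the event $\|z-\theta\|\le1/2$ forces $z\ne0$ and $\langle\theta,z/\|z\|\rangle\ge\sqrt3/2$. For a unit vector $w$ and $0\le b<1$, the cap $\{\langle\theta,w\rangle\ge b\}$ has probability at most $e^{-Db^2/2}$~\cite[Lemma~2.2]{ball}. So the event has probability at most $e^{-3D/8}$. A union bound over the $nT$ queries, the $M\le T^\star$ links, and the output gives $(nTM+1)e^{-3D/8}\le1/12$. This proves~\eqref{eq:hide}.

\subsection{Bound on the Length of the Phases}
Suppose that $R_0$ has the following property: each of the $M'$ odd phases $1,3,\dots,M-2$ lasts at most $R_0$ rounds with probability at most $1/2$. By Markov's inequality, with probability at least $1/3$ fewer than $3M'/4$ of them are this short. In that case the first $M-1$ phases take more than $M'R_0/4$ rounds.

Hence, if $T\le M'R_0/4$, then $\Pr(\mathcal E)\ge1/3$. By~\eqref{eq:large} and~\eqref{eq:hide},
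\[
\E\|\nabla f(\hat x_i)\|^2\ge\Big(\frac13-\frac1{12}\Big)9\eps^2>\eps^2 ,
\]
and the same then holds for some fixed choice of $\theta_1,\dots,\theta_M$. An algorithm that achieves accuracy $\eps$ at agent $i$ on all instances must therefore have
\begin{equation}\label{eq:master}
T>M'R_0/4\gtrsim\alpha\kappa R_0 .
\end{equation}
We apply this in four cases. In the first three, $|\mathcal A|=\lfloor n/2\rfloor$, so that $1/3\le\alpha\le1/2$.

\smallskip\noindent\underline{\textbf{Case I: slow mixing.}}
Take Network I and $\pi=1$. Every phase lasts $\lfloor\tau\rfloor>\tau/2$ rounds. With $R_0=\tau/2$, we get $T\gtrsim\kappa\tau$.

\smallskip\noindent\underline{\textbf{Case II: gradient noise.}}
Take Network II with $a=0$, and $\pi$ as in~\eqref{eq:pi}. A phase cannot end before some agent draws the seed $1$. So $R_0=1/(2n\pi)$ is admissible, and $T\gtrsim\kappa V/n$.

\smallskip\noindent\underline{\textbf{Case III: both kinds of noise.}}
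Suppose that $0<\Gamma\le V$. Take Network II with $a=(\Gamma/V)^{1/3}$, and $\pi$ as in~\eqref{eq:pi}. A phase ends within $R_0$ rounds only if, in that time, some coin $\chi(t)$ equals $1$ or more than $an$ seeds equal $1$. By the union bound and Markov's inequality, this has probability at most $qR_0+\pi R_0/a$. So we may take
\[
R_0=\tfrac14\min\{1/q,\ a/\pi\}\gtrsim\min\{\Gamma/a^2,\ aV\}=(\Gamma V^2)^{1/3},
\]
and $T\gtrsim\kappa(\Gamma V^2)^{1/3}$.

\smallskip\noindent\underline{\textbf{Case IV: communication noise.}}
Take $|\mathcal A|=\lceil3n/(c_0\kappa)\rceil$. This is at most $\lceil n/3\rceil\le n/2$, and $1/\alpha\gtrsim\min\{n,\kappa\}$. Take $\pi=1$ and Network II with $a=\alpha$. In each of the odd phases $S(t)=\mathcal A$, so the length of the phase is geometric with parameter $q$. Thus $R_0=1/(2q)\ge\Gamma/(2\alpha^2)$ is admissible, and~\eqref{eq:master} gives
\[
T\gtrsim\kappa\Gamma/\alpha\gtrsim\kappa\Gamma\min\{n,\kappa\}.
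\]

If $\Gamma=0$ or $\Gamma>V$, then $(\Gamma V^2)^{1/3}\le\Gamma$, and the bound of Case III follows from Case IV. The largest of the four terms is at least $T^\star/4$, which proves the theorem.\done

\section{Conclusion}\label{sec:concl}
We determined the minimax round complexity of non-convex optimization by sloppy agents with uniform weights, up to a factor $\BO(\ln^8n)$. The slow rate of diminishing mixing is not forced by the noise or by the changing network. With exact local gradients the optimal rate is $1/T$, and the price of the noise is the factor $1+n\gamma\tau$.

Three questions remain open. We do not know whether any power of $\ln n$ is necessary. Theorem~\ref{thm:lower} takes the worst case over Assumption~\ref{asm:noise}, and a specific noise law, such as independent Gaussian noise, may allow a better dependence on $n$. Finally, \texttt{TREEMIX} needs upper bounds on $\gamma,\tau,L,\Delta$, and $\sigma$, and we do not know whether the same rate is attainable without them.

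\appendix
\section{Proof of Auxiliary Lemmas}\label{app}

\noindent\textit{Proof of Lemma~\ref{lm:lattice}:}
Consider the lattices that contain $\mathbb Z^d$ and have minimum distance at least $1$. By volume, the index of $\mathbb Z^d$ in them is bounded. Let $\Lambda'$ have the largest index, and suppose that its covering radius $\varrho$ exceeds $2$. Take $x$ at distance $\varrho$ from $\Lambda'$. The lattice $\frac12\Lambda'$ has covering radius $\varrho/2$, so it contains a point $w$ with $\|x-w\|\le\varrho/2$. Then $w$ is at distance at least $\varrho/2>1$ from $\Lambda'$. Since $2w\in\Lambda'$, the set $\Lambda'\cup(w+\Lambda')$ is a lattice. It has minimum distance at least $1$ and twice the index, which is a contradiction.\done

\medskip\noindent\textit{Proof of Lemma~\ref{lm:avg}:}
We first analyze $\MIX$, conditionally on the history before the call. Note that $\beta\le1/2$ and that all messages lie in the unit ball. Number the rounds of the call $1,\dots,R$, and let $w_i(t)$ be the state after round $t$. Define the noiseless trajectory by $w_i^\circ(0)=z_i$ and $w_i^\circ(t)=\sum_jA_{ij}(t)w_j^\circ(t-1)$. It stays in the unit ball, and Assumption~\ref{asm:W} gives
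\[
\|w_i^\circ(R)-\bar z\|\le2\sqrt N\,e^{-\mu}=\delta/2 .
\]
Let $\varepsilon_i(t)=w_i(t)-w_i^\circ(t)$. The map $\Pi$ is non-expansive and fixes $w_i^\circ(t)$. By Assumption~\ref{asm:noise} and convexity,
\[
\E\|\varepsilon_i(t)\|^2\le\E\Big\|\sum_jA_{ij}(t)\varepsilon_j(t-1)+\beta e_i(t)\Big\|^2\le\max_j\E\|\varepsilon_j(t-1)\|^2+\beta^2\gamma .
\]
Hence $\E\|\varepsilon_i(R)\|^2\le R\beta^2\gamma=\Gamma\mu^2/R\le\delta^2/4$. So $\MIX$ has conditional root mean square error at most $\delta$ at every agent. If $\delta\ge1/N$, then $\mu\lesssim\lambda$, and the lemma follows in this case.

Now let $\delta<1/N$. The covering property of $\Lambda$ gives $\|z_i^s-q_i^s/r_i\|\le1/(2Nr_i)\le1/2$. Therefore $\|z_i^s\|\le1$ and $\|q_i^s/(2r_i)\|\le1$ for all $s$. Put $Q^s=\sum_iq_i^s$, which is a point of $\Lambda$. Then
\begin{equation}\label{eq:digits}
\bar z=\sum_{s<\nu}2^{-s}Q^s+2^{-\nu}\bar z^\nu .
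\end{equation}
The inputs $q_i^s/(2r_i)$ have average $Q^s/2$. In each repetition, agent $i$ therefore estimates $Q^s$ with conditional root mean square error at most $1/(32N)$. Rounding recovers $Q^s$ if the error is less than $1/(8N)$. By Chebyshev's inequality, a repetition fails with probability at most $1/16$, given all earlier repetitions.

If $\hat Q_i^s\ne Q^s$, then at least half of the $3\nu$ repetitions failed. This has probability at most $2^{3\nu}16^{-3\nu/2}=8^{-\nu}$. If agent $i$ recovers every $Q^s$, its final error is at most $2^{-\nu}$ by~\eqref{eq:digits}. In any case its error is at most $2$. The mean squared error is thus at most
\[
4^{-\nu}+4\nu8^{-\nu}\le3\cdot4^{-\nu}\le\delta^2 .
\]
There are $3\nu^2$ calls to $\MIX$, each of $\BO(\lambda^2(\tau+\Gamma N^2))$ rounds.\done

\medskip\noindent\textit{The polynomial-time version in Remark~\ref{rem:poly}:}
For $\delta<1/N$, let $q_i\in\mathbb Z^d$ be the coordinatewise rounding of $r_iz_iN\sqrt d/\delta$. The sum $Q=\sum_iq_i$ determines $\bar z$ within $\delta/2$, and $\|Q\|_\infty<2Nd/\delta$. So it suffices to find $Q$ modulo a prime $P\in(4Nd/\delta,8Nd/\delta]$.

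Each agent encodes $q_i$ with a Reed--Solomon code over $\mathbb F_P$ of dimension $d$ and length $3d$. This code is linear and corrects $d$ errors in polynomial time. The agent writes its codeword in binary, as $\nu'=3\lceil\log_2P\rceil$ vectors $c_i\in\{0,1\}^d$. For each of them the agents run $\MIX$ on $c_i/(Nr_i\sqrt d)$ with accuracy $1/(8N\sqrt{\nu'})$, multiply the result by $N\sqrt d$, and round each coordinate. This estimates the integer vector $\sum_ic_i$.

At each agent, the expected total squared error before rounding is at most $d/64$. So the expected number of wrong coordinates is at most $d/16$. With conditional probability at least $15/16$, the agent thus obtains the codeword of $Q$ with at most $d$ wrong symbols, and decodes it. A majority over $\BO(\ln(2/\delta))$ repetitions, followed by $\Pi$, gives mean squared error at most $\delta^2$ as above. The number of rounds is $\tau+\Gamma N^2$ times a fixed power of $\ln(2Nd/\delta)$. The count in Section~\ref{sec:upper} is then unchanged apart from the logarithmic factors.

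\medskip\noindent\textit{Proof of Lemma~\ref{lm:chain}:}
(a) The functions $z\mapsto\psi(\|z\|)$ and $z\mapsto1/(1+\|z\|^2)$ are smooth. Their values, gradients, and Hessians (in operator norm) are bounded independently of $D$. The same then holds for each $H_k$. Links of the same parity depend on disjoint blocks, so their sum has a block diagonal Hessian with the same bound. Finally, $\Phi$ is half the squared distance to a convex set, so $\nabla\Phi$ is $1$-Lipschitz.

(b) We have $F(0)\le0$ and $F\ge-M$. Near the origin, $\Phi$ and all links other than $H_1$ vanish, and $\|\nabla H_1(0)\|=1/2$.

(c) Let $k\ge1$ be the first index with $b:=\varphi_k(x)>1/4$, so that $\psi(\varphi_{k-1}(x))=1$. Differentiate $F$ in block $k$ along the unit vector $(x^{(k)}-\theta_k)/b$. The link $H_k$ contributes $2b/(1+b^2)^2$. The link $H_{k+1}$, if present, contributes a non-negative amount, because $\psi$ is non-increasing. The $k$th summand of $\Phi$ is convex, vanishes at $\theta_k$, and is at least $(b-2)_+^2/2$ at $x^{(k)}$. So it contributes at least $(b-2)_+^2/(2b)$. For $1/4<b\le3$ the first contribution is at least $3/50$, and for $b\ge3$ the last is at least $1/6$. In both cases $\|\nabla F(x)\|\ge1/20$.\done

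\end{document}
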